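# Non-Singular Completions of Supergravity S-Branes and a Bound on Their Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct non-singular supergravity solutions that coincide exactly with the S-branes of Kruczenski, Myers and Peet throughout the future light cone of a point. The point may be arbitrarily close to the singularity, and we show that no larger ball of S-brane data can be retained. The solutions are globally hyperbolic and causally geodesically complete, and they keep the full worldvolume symmetry. They include all SD$p$-branes with $-1\le p\le6$ and the NS and M-theory branes. We also prove that for $p\le5$ the charge inside a sphere of a non-singular, rotationally symmetric S-brane is at most a universal multiple of its area. For $p=6$ there is no such bound.

## 1 Introduction

Space-like branes were introduced by Gutperle and Strominger [1] to describe the creation and decay of unstable branes. Kruczenski, Myers and Peet (KMP) [2] obtained supergravity solutions for them by applying dualities to a Ricci-flat metric, and Chen, Gal'tsov and Gutperle [3] found such solutions by direct integration. The isotropic solutions have symmetry $ISO(p+1)\times SO(8-p,1)$ and are singular. Buchel and Walcher [4] showed that with this symmetry the singularity survives the addition of tachyon matter.

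Smooth solutions have since been found by breaking the R-symmetry $SO(8-p,1)$, as proposed in [1]. Jones, Maloney and Strominger [5] Wick rotated axisymmetric four-dimensional solutions, which lift to $p=6$. The twisted S-branes [6, 7, 8] are continuations of rotating black holes and branes. They exist for general $p$, but they single out a worldvolume direction and do not reduce to the isotropic S-branes when the twist is removed. These constructions replace the S-branes of [2] by different geometries.

Two questions remain. How much of a given S-brane can belong to a non-singular spacetime? And must a large number of branes collapse, as KMP suspected? We answer both. Write $q=7-p$, let $t$ be the time coordinate of [2], with the singularity at $t=\omega$, and let $\chi$ be the radial coordinate on the hyperbolic slices.

**(A) Completion.** Take any S-brane generated in [2] from their hyperbolically sliced vacuum metric, and any $t_0>\omega$. There is a smooth, globally hyperbolic, causally geodesically complete supergravity solution that is identical to it in the cone $te^{-\chi}\ge t_0$. It has bounded curvature and keeps $SO(8-p)$ and all the worldvolume symmetries. For $p\le5$, any contracting S-brane of maximal supergravity in $q+2$ dimensions can likewise be joined to any expanding one by a complete solution.

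**(B) Sharpness.** In the theory reduced on the worldvolume, the S-brane data on the ball $\{t=t_1,\ \chi\le\chi_1\}$ are part of the Cauchy data of a complete, globally hyperbolic solution if and only if $\chi_1<\log(t_1/\omega)$.

**(C) Charge bound.** For $p\le5$, in every non-singular $SO(8-p)$-invariant solution of the reduced theory, the charge inside a sphere of radius $r$ obeys $|Q|\le C_q r^q$. The constant depends only on the dimension, and the normalization is given in section 4. For $p=6$ there is no such bound.

We use the double null variables and the monotonicity of the mass from Christodoulou's work on spherical collapse [9]. The closest existence theorem we know is due to Luk, Oh and Yang [10], who construct future and past complete Einstein-scalar solutions in four dimensions from data that are large in variation but pointwise small. Statement (A) requires fields with no smallness at all. We reach them by prescribing the scalars on the central worldline and integrating outward, an exchange of time and space that is classical for the radial wave equation. What makes this work nonlinearly is an inequality for lengths in moduli space, eq. (9).

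Section 2 constructs the solutions and proves their completeness. Section 3 studies them far from and close to the brane, and proves (B). Section 4 proves (C), and section 5 discusses the results. Appendix A solves the equations near the axis, and appendix B gives the changes needed for $p=6$. As in [1, 2], an S$p$-brane has $p+1$ spatial worldvolume directions.

## 2 Construction

As in [2], we find a generating solution and act on it with dualities. Reducing on the worldvolume and keeping only scalars gives gravity in $q+2$ dimensions coupled to a map $\phi$ into a moduli space $M$:

$$R_{\mu\nu}=q\,\langle\partial_\mu\phi,\partial_\nu\phi\rangle,\qquad D^\mu\partial_\mu\phi=0 .\tag{1}$$

We allow $M$ to be $\mathbb R^k$ with any complete Riemannian metric. The homogeneous S-branes correspond to unit-speed geodesics $c$ in $M$ [11]:

$$g_S=(\alpha\beta)^{2/q}\left(-dt^2+t^2dH_{q+1}^2\right),\qquad \phi=c(s),\qquad s=\frac{\sqrt{q+1}}{q}\log\frac\beta\alpha ,\tag{2}$$

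where $\alpha=1+(\omega/t)^q$ and $\beta=1-(\omega/t)^q$. We will replace the geodesic by an arbitrary curve.

### 2.1 The generating solution

Consider metrics

$$g=-\Omega^2du\,dv+r^2dS_q^2,\qquad \tau=\tfrac12(u+v),\quad \rho=\tfrac12(v-u)\ge0,\tag{3}$$

where $dS_q^2$ is the unit sphere. We call a solution regular if $r/\rho$, $\Omega$ and $\phi$ are smooth even functions of $\rho$, with $r/\rho$ and $\Omega$ positive and equal to 1 on the axis $\rho=0$.

*Let $\gamma:\mathbb R\to M$ be a smooth curve of finite length $L$. If $q=1$, assume also that $|\gamma'|\le C/(1+\tau^2)$. Then (1) has exactly one regular solution on the whole half-plane $u\le v$ with $\phi=\gamma(\tau)$ on the axis. Its value at $(u,v)$ depends only on $\gamma$ restricted to $[u,v]$.*

We prove this here for $q\ge2$. Put $\lambda=r_v$, $\nu=-r_u$, $a=|\phi_u|$ and $b=|\phi_v|$. The field equations consist of the wave equations

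$$\begin{aligned}r_{uv}&=-\frac{q-1}{r}\Big(\frac{\Omega^2}{4}-\lambda\nu\Big),\\ (\log\Omega^2)_{uv}&=-\frac{q\,r_{uv}}r-q\langle\phi_u,\phi_v\rangle,\\ D_u\phi_v=D_v\phi_u&=\frac q{2r}(\nu\phi_v-\lambda\phi_u),\end{aligned}\tag{4}$$

and the constraints

$$\partial_u\Big(\frac{\nu}{\Omega^2}\Big)=\frac{ra^2}{\Omega^2},\qquad \partial_v\Big(\frac{\lambda}{\Omega^2}\Big)=-\frac{rb^2}{\Omega^2}.\tag{5}$$

They are invariant under the time reversal $(u,v)\to(-v,-u)$, which exchanges $\lambda\leftrightarrow\nu$ and $a\leftrightarrow b$. Appendix A gives a unique solution near the axis. To continue it in $\rho$ we need estimates, and these hold on any triangle $u_1\le u\le v\le v_1$ on which a regular solution exists.

The first equation of (4) reads

$$-\partial_u(r^{q-1}\lambda)=\partial_v(r^{q-1}\nu)=\tfrac14(q-1)r^{q-2}\Omega^2 .\tag{6}$$

Integrating from the axis gives $\lambda,\nu>0$, so no sphere is trapped. Let $\kappa=\Omega^2/4\nu$ and $y=ra/\nu$. By (5) and (6),

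$$\kappa=\tfrac12\exp\int_u^v ya\,du',\qquad \lambda=r^{1-q}\int\kappa\;d(r^{q-1}),$$

where both integrals run along the ray $v=$ const between the axis and $(u,v)$. Since $\kappa$ increases outward, $\frac12\le\lambda\le\kappa$. Hence $\mu=1-4\lambda\nu/\Omega^2=1-\lambda/\kappa$ lies in $[0,1)$, and

$$\nu_v=-\lambda_u=\frac{(q-1)\lambda\nu\mu}{(1-\mu)r}\ge0 .\tag{7}$$

The last equation of (4) gives $D_v(r^{q/2}\phi_u)=\frac q2r^{q/2-1}\nu\phi_v$ and its time reverse. The functions $a$ and $b$ are locally Lipschitz, so almost everywhere

$$|\partial_v(r^{q/2}a)|\le\tfrac q2r^{q/2-1}\nu b,\qquad |\partial_u(r^{q/2}b)|\le\tfrac q2r^{q/2-1}\lambda a .\tag{8}$$

In particular $a_v\le\frac q{2r}(\nu b-\lambda a)$ and $-b_u\le\frac q{2r}(\lambda a-\nu b)$. Adding these, we find $a_v-b_u\le0$.

Take a future-directed causal curve from $(u_1,v_1)$ to $(u_2,v_2)$. Join its ends to the axis by the rays $u=u_1$ and $v=v_2$, and apply Stokes' theorem to $a\,du+b\,dv$ on the enclosed region. On the axis $a=b=\frac12|\gamma'|$, so

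$$\int_{\rm curve}(a\,du+b\,dv)\le\int_{u_1}^{v_2}|\gamma'|\,d\tau .\tag{9}$$

Thus no observer travels further in moduli space than the central one does over the corresponding interval. In particular $\phi$ stays in a compact subset of $M$.

By (7) and (8),

$$y_v\le\Big(1-\frac q2\Big)\frac{\lambda}{r}\,y+\frac q2b\le\frac q2b .$$

We integrate from the axis, where $y=0$, and apply (9) to the broken ray $(u,u)\to(u,v)\to(v,v)$. This gives

$$y(u,v)\le\frac q2\Big(L-\int_u^va(u',v)\,du'\Big).$$

Therefore $\log2\kappa\le\frac q2\int_0^L(L-\ell)\,d\ell=qL^2/4$. Together with the time-reversed estimates, we have

$$\tfrac12\le\lambda,\nu\le\tfrac12e^{qL^2/4},\qquad 1\le\Omega^2\le e^{qL^2/2},\qquad \frac{ra}\nu,\ \frac{rb}\lambda\le\frac{qL}2 .\tag{10}$$

For $\rho\ge\rho_0>0$, eqs. (4) are semilinear wave equations in two dimensions, with $\rho$ as the evolution variable. A smooth solution continues as long as $r$ stays away from zero and $(r,\log\Omega,\phi)$ stay bounded in $C^1$. By (10), $r\ge\rho$, and all these quantities are bounded on a finite triangle except possibly the derivatives of $\Omega$. Those are bounded by integrating the second equation of (4). The solution therefore fills every triangle, and by uniqueness the triangles patch together. This proves the statement.

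Now take an S-brane (2) and a time $t_0>\omega$. Let $T(t)=1+\int_{t_0}^t(\alpha\beta)^{1/q}dt'$ be proper time on its axis. In the coordinates

$$u=T(te^{-\chi}),\qquad v=T(te^{\chi}),$$

the cone $te^{-\chi}\ge t_0$ is a regular solution on $1\le u\le v$.

Choose $\gamma$ as follows. For $\tau\ge1$ it equals the axis value of this solution. For $\tau\le-1$ it equals the time reverse of the same or of any other S-brane. In between it is any smooth interpolation. Since $ds/dT=O(T^{-q-1})$, the hypotheses on $\gamma$ hold. By uniqueness, the resulting solution is exactly the expanding S-brane for $u\ge1$ and exactly the contracting one for $v\le-1$.

### 2.2 SD$p$-brane solutions

Take $M=\mathbb R$ and put $X=\exp(q\phi/\sqrt{q+1})$. Consider

$$ds_{11}^2=X^{-K/q}g+X^{\tilde k}dz^2+\sum_{i=1}^{p+1}X^{k_i}(dx^i)^2,\qquad K=\tilde k+\sum_ik_i .\tag{11}$$

By the standard toroidal reduction, this metric is Ricci-flat if $\Box\log X=0$ and

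$$R_{\mu\nu}=\tfrac14\Big(\tilde k^2+\sum_i k_i^2+\frac{K^2}q\Big)\partial_\mu\log X\,\partial_\nu\log X .$$

These are eqs. (1) when $\tilde k^2+\sum_i k_i^2+K^2/q=4(q+1)/q$. This is the constraint on the exponents in [2], where $K=\frac q2(H-G)$. For the solution (2) we have $X=\beta/\alpha$, and (11) is the generating metric of [2].

The rotation, reduction and T-dualities of [2] use only the translations in $z$ and $x^i$. They therefore apply unchanged to (11). In the string frame they give

$$\begin{aligned}ds^2&=F^{1/2}X^{-K/q}g+F^{-1/2}\Big[X^{k_1+\tilde k}(dx^1)^2+\sum_{i\ge2}X^{-k_i}(dx^i)^2\Big],\\ e^{2\Phi}&=F^{\frac{3-p}2}X^{-\sum_{i\ge2}k_i},\\ C^{(p+1)}&=\sin\theta\cos\theta\,\frac{X^{k_1}-X^{\tilde k}}F\,dx^1\wedge\dots\wedge dx^{p+1},\end{aligned}\tag{12}$$

where $F=\cos^2\theta\,X^{\tilde k}+\sin^2\theta\,X^{k_1}$. For $p=3$ the field strength is completed to a self-dual one. The worldvolume is isotropic when $k_1+\tilde k=-k_2=\dots=-k_{p+1}$. Dualizing the RR field gives

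$$*dC^{(p+1)}=\pm(k_1-\tilde k)\sin\theta\cos\theta\;{*_g}\,d\log X ,\tag{13}$$

so the brane charge is a constant multiple of the flux of $\phi$.

### 2.3 Neveu-Schwarz, M-theory and multiply charged S-branes

The further dualities of [2] apply in the same way. They give the SF1, SNS5, SM2, SM5 and SD$(-1)$ solutions and the SD$p$/SD$(p-2)$ and SD$p$/SD$(p-4)$ bound states. In each case one replaces $g_S$ by $g$ and $\beta/\alpha$ by $X$. For example, the isotropic SM2 and SM5 metrics become

$$F^{1/3}g+F^{-2/3}dx_{(3)}^2,\qquad F^{2/3}g+F^{-1/3}dx_{(6)}^2,$$

with $q=6$ and $q=3$ respectively, and $k_1=-\tilde k=\sqrt{2(q+1)/q}$.

More generally, for $2\le q\le8$ we may take $M$ to be the full scalar coset of maximal supergravity in $q+2$ dimensions. Setting the remaining gauge fields to zero is a consistent truncation, and its solutions lift to ten or eleven dimensions [12]. The two ends of $\gamma$ can then be unrelated geodesics, so the incoming and outgoing branes can have different charges and different asymptotic moduli.

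In all these cases the lifted metric has the form

$$ds^2=e^{2A(\phi)}g+h_{ij}(\phi)\,dx^idx^j ,\tag{14}$$

with $A$ and $h$ smooth on $M$ and $h$ positive definite.

### 2.4 Geodesics

Along a causal curve of (14) we have $|d\rho|\le d\tau$, and the other coordinates change at a bounded rate on compact sets of $(u,v)$. The surfaces of constant $\tau$ are therefore Cauchy surfaces.

A causal geodesic has conserved worldvolume momenta $P_i$ and angular momentum $J$. Let a dot denote $e^{2A}$ times the affine derivative. Since $A$ is bounded, it suffices to prove completeness in this parameter. The equations of motion are

$$\ddot v+(\log\Omega^2)_v\dot v^2=\frac{V_u}{\Omega^2},\qquad \ddot u+(\log\Omega^2)_u\dot u^2=\frac{V_v}{\Omega^2},\qquad \Omega^2\dot u\dot v=V .$$

Here $V=J^2/r^2+W$ and $W=e^{2A}(h^{ij}P_iP_j+\epsilon)$, with $\epsilon=1$ for time-like and $\epsilon=0$ for null geodesics. As $\phi$ has compact range, $|dW|\le CW$ on that range.

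Consider the Kodama energy [13], $E=\lambda\dot v+\nu\dot u$. It is continuous when the geodesic crosses the axis. Using (5), the terms containing $r_{uv}$ and $J$ cancel, and

$$\dot E=ra^2\dot u^2-rb^2\dot v^2+\frac{\lambda W_u+\nu W_v}{\Omega^2}.$$

For a future-directed geodesic, $W\le\Omega^2\dot u\dot v$, and both $\lambda\dot v$ and $\nu\dot u$ are at most $E$. Hence

$$d\log E\le ya\,du+C(a\,du+b\,dv).\tag{15}$$

By (9) and (10), the right side integrates to at most $qL^2/2+CL$. So $E$ is bounded, and so is $\dot\tau\le E$. An inextendible geodesic must reach $\tau=\infty$, which therefore takes infinite parameter. Time reversal gives past completeness. Setting $A=0$ and $P_i=0$ gives the same result for $g$ itself.

For a time-like geodesic, $\dot u=V/(\Omega^2\dot v)$ is also bounded below. Every freely falling massive observer thus spends all but a finite proper time in the two regions where the solution is exactly a homogeneous S-brane.

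## 3 Far and near brane limits

In sections 3.1 and 3.2 we take $M=\mathbb R$, which covers (12) and its duals. We let $\gamma$ join an S-brane to its own time reverse, so that $\gamma(\pm\infty)=0$.

### 3.1 Far away

For $q\ge2$, the scalar tends to zero at infinity, and $g$ tends to the Minkowski metric as $\min(|u|,|v|)\to\infty$. To see this, put $\psi=\phi-2r\phi_u/(q\nu)$. Then (4) gives

$$\partial_u(r^{q/2}\phi)=\psi\,\partial_ur^{q/2},\qquad \psi_v=\Big[\Big(\frac q2-1\Big)\frac\lambda r+\frac{\nu_v}\nu\Big](\phi-\psi).\tag{16}$$

The bracket is non-negative, and $\psi=\phi$ on the axis. So $|\psi(u,v)|$ is at most the supremum of $|\phi|$ on the outgoing ray from the axis to $(u,v)$.

Let $N=\limsup|\phi|$ as $|u|+|v|\to\infty$, which is finite. Given $\varepsilon>0$, choose $U$ so that:

- $|\phi|\le\varepsilon$ when $u\ge U$ or $v\le-U$, which is possible by (9);
- $|\phi|\le N+\varepsilon$ when $\max(|u|,|v|)\ge U$.

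Then $|\psi|\le N+\varepsilon$ for $|u|\ge U$.

By time reversal it suffices to consider points with $v\ge|u|$, $v$ large and $u<U$. Integrating the first equation of (16) from $u$ to $U$ expresses $\phi(u,v)$ as a weighted average of $\phi(U,v)$ and values of $\psi$. By (10), the weight of $\phi(U,v)$ is

$$\Big(\frac{r(U,v)}{r(u,v)}\Big)^{q/2}\ge w:=\Big(\tfrac14e^{-qL^2/4}\Big)^{q/2}\qquad(v\ge2U).$$

The strip $|u'|\le U$ has weight $O(U/v)$. Thus $N\le\varepsilon+(1-w)(N+\varepsilon)$ for every $\varepsilon$, and so $N=0$.

It follows that $y=\frac q2|\phi-\psi|\to0$ as $|u|\to\infty$. Also $a=O(1/r)$. Splitting $\log2\kappa=\int ya\,du'$ into the parts with large and bounded $|u'|$, and using (9), we get $\kappa\to\frac12$ as $|v|\to\infty$. The same then holds for $\lambda$, and by time reversal $\nu\to\frac12$ as $|u|\to\infty$. Hence $\Omega^2=4\kappa\nu\to1$ and $r/\rho\to1$, as claimed.

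### 3.2 Close up metric

The curvature is bounded on the whole spacetime. The strip $\rho\le1$ is covered by a compact set and the two cones. In the cones the fields are explicit and have bounded derivatives on this strip.

For $\rho\ge1$, eq. (10) bounds $a$, $b$, $ra^2$ and $rb^2$. Eq. (4) gives $|(\log\Omega^2)_{uv}|\le qab+C/r^2$. Integrating in $v$ and using (9), we find that $(\log\Omega^2)_u$ is bounded. Then $\nu_u$ is bounded by (5). Differentiating the scalar equation gives

$$\partial_v\phi_{uu}+\frac{q\lambda}{2r}\phi_{uu}=O(1/r),$$

so $\phi_{uu}$ is bounded. The $v$ derivatives follow by time reversal.

As $\Omega\ge1$, the Riemann tensor of $g$ and the first two covariant derivatives of $\phi$ are bounded in the orthonormal frame adapted to $\partial_\tau$ and $\partial_\rho$. Since $\phi$ is bounded, so are the lifted curvature, field strengths and dilaton. An overall rescaling of lengths and a constant shift of the dilaton, with the corresponding rescaling of the form fields, make the curvature and the string coupling uniformly small. This holds for any fixed ratio $t_0/\omega>1$. Together with section 2 and appendix B, it proves (A).

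### 3.3 How much of the brane survives

If $\chi_1<\log(t_1/\omega)$, the ball $\{t=t_1,\ \chi\le\chi_1\}$ lies inside a cone $te^{-\chi}>t_0$ with $t_0>\omega$. It is then part of a Cauchy surface of one of the solutions above.

Suppose instead that $\chi_1\ge\log(t_1/\omega)$. The past domain of dependence of the ball in (2) contains the whole axis segment $\omega<t\le t_1$. By uniqueness of the maximal Cauchy development [14], this domain embeds in the maximal development of any data containing the ball, whether symmetric or not. The axis is a time-like geodesic. Along it the scalar curvature $-q(ds/dT)^2$ diverges at $t=\omega$, after a finite proper time. No globally hyperbolic development of such data can be complete. This proves (B).

## 4 A bound on the charge

A Killing field $\Xi$ of $M$ gives a conserved current $\langle\Xi,d\phi\rangle$. Let $Q$ be its charge inside a sphere, divided by the volume of the unit sphere. Then $Q=0$ on the axis and

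$$dQ=r^q\big(\langle\Xi,\phi_v\rangle\,dv-\langle\Xi,\phi_u\rangle\,du\big).\tag{17}$$

For $M=\mathbb R$ we take $|\Xi|=1$. By (13), $Q$ is then proportional to the number of branes.

*Let $q\ge2$, and let a sphere of radius $r$ be the edge of a regular causal diamond centred on the axis, that is, the apex of a triangle as in section 2.1. Then*

$$|Q|\le2^{2q+24}\,r^q\,\sup|\Xi|,\tag{18}$$

*where the supremum is over the values of $\phi$ in the diamond.*

The hypothesis holds for every sphere of a spherically symmetric solution that is globally hyperbolic and null complete, with Cauchy surfaces $\mathbb R^{q+1}$. Indeed, by (5), $r$ is a concave function of the affine parameter on radial light rays. If $\nu<0$ somewhere, $r$ would reach zero on a past-directed ray moving away from the axis, which is impossible. So $\nu\ge0$, and (6) improves this to $\nu>0$. Likewise $\lambda>0$. Concavity then forces both inward rays to reach the axis.

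Call the change of $r$ along a radial null segment its *width*, and call $\int|d\phi|$ its *length*. Put $\delta=2^{-2q-24}$. We will derive (18) from the following fact.

*From a sphere $P$ in the diamond, follow the two inward rays until $r=(1-\delta)r(P)$. At least one of these two segments has length less than 1.*

The mechanism is the mutual amplification of crossing null shells, familiar from mass inflation [15].

### 4.1 One ray

Let $m=r^{q-1}\mu$. From (5) and (7),

$$m_v=\frac{r^q(1-\mu)b^2}\lambda,\qquad m_v\,(\log\nu)_v=(q-1)\,m\,b^2 .\tag{19}$$

Take a segment of an outgoing ray with $\frac12\le r\le1$, width at most $\sigma\le\delta$, and length $\ell\ge2^{q/2}\sigma^{1/4}$. Split it at the first point where $1-\mu\le\sigma^{1/2}$, if there is one.

On the first part, $b^2/\lambda\le2^q\sigma^{-1/2}m_v$, and $m$ changes by at most 1. By the Cauchy-Schwarz inequality this part has length at most $2^{q/2}\sigma^{1/4}$.

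On the second part, $m$ starts at or above $(1-\sigma^{1/2})r^{q-1}$, is non-decreasing, and stays below $r^{q-1}$. Hence

$$\Delta\log m\le2\sigma^{1/2}+2(q-1)\sigma\le2q\sigma^{1/2}.$$

The second identity in (19) and Cauchy-Schwarz give $(q-1)(\int b\,dv)^2\le\Delta\log m\;\Delta\log\nu$ on this part. Since $\nu$ is non-decreasing and $(q-1)/2q\ge\frac14$, across the whole segment we have

$$\Delta\log\nu\ge\frac{(\ell-2^{q/2}\sigma^{1/4})^2}{4\sigma^{1/2}} .\tag{20}$$

### 4.2 Two rays

Rescale so that $r(P)=1$, and suppose that both segments have length at least 1. Shorten them to length exactly 1. They are the outer sides of a rectangle $[u_0,u_*]\times[v_*,v_0]$ with $P=(u_0,v_0)$. By (7),

$$r(u,v)\ge r(u,v_0)+r(u_0,v)-1\ge1-2\delta ,$$

so the rectangle stays away from the axis. Also by (7), sliding a null segment parallel to itself towards the inner corner does not increase its width.

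Call $\int r^{q/2}|d\phi|$ the *weighted length* of a segment. It is at most the length. Let $\Lambda$ be its supremum over all null segments in the rectangle. By (8), sliding a segment of width $\sigma$ inward changes its weighted length by at most $q\sigma\Lambda$. Hence $\Lambda\le1+q\delta\Lambda$, so $\Lambda\le2$, and the change is at most $2q\sigma$. In particular, the two inner sides have weighted length at least $(1-\delta)^{q/2}-2q\delta\ge\frac12$.

Choose $u_0<u_1<\dots$ and $v_0>v_1>\dots$ so that the pieces $[u_n,u_{n+1}]$ and $[v_{n+1},v_n]$ of the inner sides have weighted length $2^{-n-3}$. These sum to $\frac14$, so $u_\infty=\lim u_n<u_*$.

We claim that the outer sides of $[u_n,u_*]\times[v_*,v_n]$ have width at most $\sigma_n=16^{-n}\delta$. This is true for $n=0$. Suppose it holds for $n$. For each $u\in[u_n,u_*]$, the segment $\{u\}\times[v_{n+1},v_n]$ has width at most $\sigma_n$, and its length is at least

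$$2^{-n-3}-2q\sigma_n\ge2^{-n-4}.$$

Since $2^{q/2}\sigma_n^{1/4}=2^{-n-6}$ and $\sigma_n^{1/2}=2^{-q-12-2n}$, eq. (20) gives

$$\log\frac{\nu(u,v_n)}{\nu(u,v_{n+1})}\ge2^q>\log16 .$$

Integrating $\nu$ over $u$ proves the claim for one side of the next rectangle. Time reversal proves it for the other.

Letting $n\to\infty$, the segment $[u_\infty,u_*]\times\{v_*\}$ has zero width. This contradicts $\nu>0$, so one of the two original segments has length less than 1.

### 4.3 The charge

Starting from the given sphere, move inward repeatedly along a segment of length less than 1. After $j$ steps the radius is $(1-\delta)^jr$, and the path approaches the axis, where $Q=0$. By (17),

$$|Q|\le\sup|\Xi|\sum_{j\ge0}(1-\delta)^{qj}r^q\le\delta^{-1}r^q\sup|\Xi| ,$$

which is (18).

The power of $r$ is optimal. For a ball in the S-brane (2), with $\eta=\log(t/\omega)$,

$$\frac Q{r^q}=\frac{\sqrt{q+1}\,\int_0^\chi\sinh^q\chi'\,d\chi'}{\sinh(q\eta)\,\sinh^q\chi}.$$

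By (B), every such ball with $\chi<\eta$ belongs to a non-singular solution. Let $c_q$ be the supremum of $|Q|/r^q$ over non-singular solutions with $M=\mathbb R$. Taking $\chi/\eta\to1$ and $\eta\to0$ gives

$$\frac1{q\sqrt{q+1}}\le c_q\le2^{2q+24}.$$

By continuity and scaling, every pair $(Q,r)$ with $|Q|<c_qr^q$ occurs in a non-singular solution. Appendix B shows that $c_1=\infty$, which completes the proof of (C).

## 5 Discussion

Inside its particle horizon, every S-brane considered here is a limit of exact pieces of non-singular solutions. The singularity is removed by changing only the history outside a light cone, with no additional matter and no twisting of the worldvolume. The full R-symmetry holds locally inside the cones and is broken to its rotation subgroup between them. This is how the theorem of [4] is avoided.

KMP asked why their isotropic solutions have three parameters, and suggested that only some would have physical sources. Regularity within supergravity does not make this selection, because every member has a completion. Any selection must come from the open string description.

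They also expected that the wave creating many branes would collapse, except when there are fewer than three transverse spatial dimensions. Statement (C) gives a precise form of this expectation. A large number of branes is not by itself an obstruction. For $p\le5$, however, symmetric data with too many branes per unit area necessarily have a geodesically incomplete past or future. For $p=6$ there is no such limit. The threshold depends on charge, whereas Christodoulou's collapse criterion [9] depends on mass.

Several questions remain open. The solutions are not in closed form between the cones. Section 3.1 gives no decay rate, and we do not claim that the ADM mass is finite. We have not studied stability under non-spherical perturbations or identified an open string source. The upper bound on $c_q$ is crude, and it would be interesting to find its true value and to prove (18) without spherical symmetry.

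## Appendix A: The solution near the axis

We use the standard Fuchsian method of a formal series plus a flat remainder; see [16] for Fuchsian methods in relativity. Put $r=\rho e^\xi$, $\Omega=e^\zeta$ and $Y=(\xi,\zeta,\phi)$. Eqs. (4) become

$$\begin{aligned}\xi_{\rho\rho}-\xi_{\tau\tau}&=(q-1)\frac{e^{2\zeta-2\xi}-1}{\rho^2}-\frac{2q}\rho\xi_\rho+q(\xi_\tau^2-\xi_\rho^2),\\ 2(\zeta_{\rho\rho}-\zeta_{\tau\tau})&=-q(q-1)\Big[\frac{e^{2\zeta-2\xi}-1}{\rho^2}-\frac2\rho\xi_\rho+\xi_\tau^2-\xi_\rho^2\Big]+q\big(|\phi_\tau|^2-|\phi_\rho|^2\big),\\ D_\rho\phi_\rho-D_\tau\phi_\tau&=-q\Big(\frac1\rho+\xi_\rho\Big)\phi_\rho+q\,\xi_\tau\phi_\tau .\end{aligned}$$

These have the form $Y_{\rho\rho}-Y_{\tau\tau}=\rho^{-2}\mathcal N(Y,\rho Y_\tau,\rho Y_\rho)$ with $\mathcal N$ smooth.

Insert $Y=(0,0,\gamma)+\sum_{n=2,4,\dots}Y_n(\tau)\rho^n$. At order $\rho^{n-2}$, the lower coefficients determine $n(n+q-1)\phi_n$ and

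$$\begin{pmatrix}(n+1)(n+2q-2)&-2(q-1)\\-q(q-1)(n+1)&n(n-1)+q(q-1)\end{pmatrix}\begin{pmatrix}\xi_n\\\zeta_n\end{pmatrix}.$$

The determinant is $n(n+1)[(n-1)(n+2q-2)+q(q-1)]>0$, so the series exists and is unique. By Borel's lemma it is the Taylor series of a smooth even function $\bar Y$. This solves the equations up to an error that vanishes to infinite order on the axis.

Write $Y=\bar Y+Z$. Then $Z_{\rho\rho}-Z_{\tau\tau}=S[Z]$, where $S[Z]$ is the error plus $\rho^{-2}$ times the change in $\mathcal N$. Over a compact interval of the axis, and for $\rho\le\rho_0$, we solve

$$Z(\tau,\rho)=\frac12\int_0^\rho d\rho'\int_{\tau-\rho+\rho'}^{\tau+\rho-\rho'}S[Z]\,d\tau'$$

in the norm $\|Z\|_n=\sup\rho^{-n}(|Z|+\rho|Z_\tau|+\rho|Z_\rho|)$.

A source bounded by $B\rho^{n-2}$ produces a function of norm at most $3B/(n-1)$. Let $B_0$ be a Lipschitz constant for $\mathcal N$ near the axis values. For $n>6B_0+1$ and small $\rho_0$, the right side is a contraction of the unit ball.

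The same estimate holds for every larger $n$. It also applies to the linear equations for the $\tau$ derivatives of $Z$, whose leading coefficients are bounded by the same $B_0$. By induction these derivatives exist and vanish to infinite order at $\rho=0$. The equation then gives the same for the $\rho$ derivatives. So $Y$ extends to a smooth even function of $\rho$.

Two regular solutions with the same $\gamma$ on an interval have the same Taylor series there. The contraction estimate makes them equal near the axis, and ordinary uniqueness for wave equations makes them equal on the whole triangle.

For the constraints, put $\mathcal C=r_{uu}-(\log\Omega^2)_ur_u+ra^2$. Given (4), the contracted Bianchi identity reads $\partial_v(r^{q-1}\mathcal C)=0$. On the axis $\mathcal C=0$, by parity and because $\xi=\zeta=0$. So $\mathcal C$ vanishes everywhere, and the other constraint follows by time reversal.

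Finally, in Cartesian coordinates $\mathbf x$ with $|\mathbf x|=\rho$,

$$g=-e^{2\zeta}d\tau^2+e^{2\xi}d\mathbf x^2+\frac{e^{2\zeta}-e^{2\xi}}{\rho^2}(\mathbf x\cdot d\mathbf x)^2 .$$

The coefficients and $\phi$ are smooth even functions of $\rho$, so the solution is smooth on $\mathbb R^{q+2}$.

## Appendix B: The SD6-brane

For $q=1$ we have $r_{uv}=0$. Thus $r=\rho$, $\lambda=\nu=\frac12$ and $\Omega^2=2\kappa\ge1$. Eqs. (8) and (9) still hold, and they give

$$r^{1/2}a\le\frac14\int_u^v r^{-1/2}\,b\,dv'\le\frac1{\sqrt8}\int_u^v\frac{|\gamma'(v')|}{\sqrt{v'-u}}\,dv' .$$

For the second step, integrate by parts, using $\int_u^{v'}b\le\int_u^{v'}|\gamma'|$ and the fact that $r^{-1/2}$ decreases along the ray. Hence

$$ra^2\le\mathcal G(u):=\frac18\Big(\int_u^\infty\frac{|\gamma'(v')|}{\sqrt{v'-u}}\,dv'\Big)^2,\qquad \log\Omega^2\le2\int_u^\infty\mathcal G .$$

Under our assumption on $\gamma'$, the function $\mathcal G$ is bounded and is $O(u^{-3})$ as $u\to+\infty$. By time reversal, $rb^2$ is bounded as well.

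These bounds replace (10) in the continuation argument. In (15) we have $ya\le2\mathcal G(u)$, which is integrable to the future, so completeness follows as before. Section 3.2 also applies, since $ra^2$ and $rb^2$ are bounded and the term containing $r_{uv}$ is absent.

For $M=\mathbb R$, the scalar equation is now linear and independent of $\Omega$. Multiplying $\gamma$ by any constant multiplies $Q$ by that constant, leaves $r$ unchanged, and preserves completeness. So there is no bound of the form (18) for $p=6$.
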